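# A DIRECT PROOF OF DUVAL–SIBONY DUALITY IN CALIBRATED GEOMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson proved that, on a strictly convex calibrated manifold $(X,\phi)$, a point lies in the $\phi$-convex hull of a compact set $K$ exactly when it is the pole of a $\phi$-positive Green's current with Jensen measure on $K$. We give a short proof in which the current and the measure are two parts of a single Radon measure, living on the disjoint union of $K$ and the $\phi$-Grassmannian. No mass estimate, compactness theorem or topology on currents is used. The same argument proves their characterizations of the boundaries of $\phi$-positive currents. The calibration need not be parallel or exact.

**TABLE OF CONTENTS**

1. Introduction.
2. Measures on the $\phi$-Grassmannian.
3. Duality for Hulls.
4. Duality for Boundaries.

## 1. Introduction.

A polynomial hull in $\mathbf C^n$ may contain no analytic discs, but Duval and Sibony [DS] showed that it is always swept out by positive currents. Harvey and Lawson developed a potential theory for calibrated manifolds in [HL₂], and the main theorem of [HL₃] carries the Duval–Sibony result over to that setting. Our purpose is to give a simpler proof of their theorem.

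We first fix the terminology, which comes from [HL₁], [HL₂], [HL₃]. Let $X$ be a riemannian manifold with a **calibration** $\phi$, that is, a closed $p$-form whose value on each unit simple $p$-vector is at most $1$. The unit simple $p$-vectors on which the value is $1$ form the **$\phi$-Grassmannian** $G=G(\phi)$. To $f\in C^\infty(X)$ we attach the continuous function
$$
(Hf)(\xi)\ \equiv\ \operatorname{trace}\{\operatorname{Hess} f|_\xi\},\qquad \xi\in G .
$$
One calls $f$ **$\phi$-plurisubharmonic** if $Hf\ge 0$ on $G$, and **strictly** so if $Hf>0$ on $G$. The **hull** $\widehat K$ of a compact set $K$ consists of the points $x$ at which $f(x)\le\sup_K f$ for every $\phi$-plurisubharmonic $f$. The manifold is **strictly $\phi$-convex** if it carries a strictly $\phi$-plurisubharmonic function $\rho$ with all sets $\{\rho\le c\}$ compact.

Finally, put $d^\phi f=\nabla f\,\lrcorner\,\phi$. For a current $T$ of dimension $p$, the distribution $f\mapsto T(dd^\phi f)$ is written $\partial_\phi\partial T$.

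### Hulls.

**Theorem 3.2** ([HL₃, Theorem 3.8]). *Let $K$ be a compact subset of a strictly $\phi$-convex manifold $X$, and let $x\in X-K$. Then $x\in\widehat K$ if and only if*
$$
\partial_\phi\partial T\ =\ \mu-[x]
$$
*for some compactly supported $\phi$-positive current $T$ and some probability measure $\mu$ on $K$.*

The proof in [HL₃] turns on showing that the cone of all $\partial_\phi\partial T$, with $T$ positive and compactly supported, is closed among compactly supported distributions. This takes a reduction to a fixed compact set, a support lemma, a mass bound and weak compactness. A separation theorem is then applied to the cone.

Sibony [Si], treating directed currents in $\mathbf C^n$, shortens the argument by working in a ball. He starts from a Jensen measure, separates from a closed cone, and extends the separating function to the whole space. Closed cones are also the basis of the recent treatments in [NW, §4] and [Wi]. A different route, due to Wold [Wo] and used for minimal hulls in [DF], obtains $T$ as a weak limit of currents carried by discs. It rests on Poletsky's disc theorem or an analogue of it.

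The proof given here starts from the following observation. Associate to $f$ the function on $K\sqcup G$ which equals $-f$ on $K$ and $Hf$ on $G$. *The statement $x\in\widehat K$ says that $-f(x)\geq 0$ whenever this function is non-negative.* So we are handed a positive linear functional, and we represent it by a measure. The part of the measure on $K$ is $\mu$, and the part on $G$ is $T$.

This takes one use of the algebraic Hahn–Banach Theorem and one use of the Riesz Representation Theorem, which is the usual cost of the Jensen measure alone. Both the closedness of the cone and the separation in a space of distributions drop out, and no function has to be extended. The argument also gives a result for manifolds that are not $\phi$-convex (Theorem 3.5).

The tools are classical. Lemma 3.4 is the device of M. Riesz [R] and Choquet [C] for the moment problem, and Edwards [E] constructs Jensen measures in the same way. Measures on a bundle of planes go back to Young [Y], and the production of positive currents by Hahn–Banach to Sullivan [Su]. The pair $(\mu,T)$ is analogous to the terminal and occupation measures of stochastic control [FV]. The test function which confines the support of $T$ is of the kind used for the Support Lemma in [HL₃]. The contribution of this paper is the formulation on $K\sqcup G$, which makes the remaining steps of the earlier proofs unnecessary.

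### Boundaries.

Section 4 applies the same lemma to forms in place of functions. This proves the three boundary theorems [HL₃, Theorems 4.1, 4.3, 4.4], the first without the hypothesis that $\phi$ be exact.

*Note.* Radon measures are non-negative, and $[x]$ is the unit mass at $x$. Smooth $k$-forms make up $\mathcal E^k(X)$, and those with compact support make up $\mathcal D^k(X)$. The dual spaces of currents are $\mathcal E'_k(X)$ and $\mathcal D'_k(X)$. No result of [HL₂] or [HL₃] is assumed.

## 2. Measures on the $\phi$-Grassmannian.

This section records two standard facts which translate statements about currents into statements about measures on $G$. Since $G$ is closed in the bundle of oriented $p$-planes, the projection $\pi:G\to X$ is proper. Each $p$-form $\alpha$ defines a continuous function $\xi\mapsto\alpha(\xi)$ on $G$, which has compact support if $\alpha$ does.

**Lemma 2.1** (cf. [HL₂, §2]). *For $f\in C^\infty(X)$ one has $dd^\phi f=Hf$ as functions on $G$.*

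**Proof.** Let $\psi_t$ be the local flow of $V=\nabla f$, and write $\xi=e_1\wedge\dots\wedge e_p\in G$ with the $e_i$ orthonormal. For all $t$ near $0$ we have $\phi(\psi_{t*}\xi)\le|\psi_{t*}\xi|$, with equality at $t=0$. The two sides therefore have the same derivative at $t=0$:
$$
(\mathcal L_V\phi)(\xi)\ =\ \sum_i\langle\nabla_{e_i}V,e_i\rangle\ =\ (Hf)(\xi).
$$
Since $d\phi=0$, Cartan's formula gives $\mathcal L_V\phi=dd^\phi f$. ∎

A current $T$ of locally finite mass has the form $T(\alpha)=\int\alpha(\vec T)\,d\|T\|$, where $\vec T$ has mass norm one. In particular $\vec T$ is a convex combination of unit simple $p$-vectors (see [F, 1.8.1 and 4.1.7]).

**Definition 2.2.** Such a current is **$\phi$-positive** if $\vec T$ is a convex combination of elements of $G$ at $\|T\|$-almost every point.

**Lemma 2.3.** *For each Radon measure $\tau$ on $G$, the current*
$$
T_\tau(\alpha)\ \equiv\ \int_G\alpha(\xi)\,d\tau(\xi),\qquad\alpha\in\mathcal D^p(X),
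$$
*is $\phi$-positive, and $\|T_\tau\|=\pi_*\tau$.*

**Proof.** Write $T=T_\tau$. Because $|\alpha(\xi)|$ is at most the comass of $\alpha$ at $\pi(\xi)$, the current $T$ has locally finite mass and $\|T\|\le\pi_*\tau$. Evaluating $T$ on $h\phi$, for test functions $h$, gives $\pi_*\tau=\phi(\vec T)\,\|T\|\le\|T\|$. Hence $\|T\|=\pi_*\tau$ and $\phi(\vec T)=1$ almost everywhere. A convex combination of unit simple vectors on which $\phi$ equals $1$ can give positive weight only to elements of $G$. ∎

**Remark 2.4.** For non-parallel $\phi$, the results of [HL₃] are phrased with $dd^\phi f$ replaced by the form $\mathcal H^\phi f$, obtained by letting $\operatorname{Hess}f$ act on $\phi$ as a derivation. The proof of Lemma 2.1, with the linear maps $\exp(t\operatorname{Hess}f)$ in place of $\psi_{t*}$, shows that $\mathcal H^\phi f=Hf$ on $G$ as well. A $\phi$-positive current therefore takes the same value on both forms, and what follows covers both formulations.

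## 3. Duality for Hulls.

Fix a compact set $K\subset X$ and a point $x\in X-K$.

**Definition 3.1.** A **Green's current** for $(K,x)$ is a compactly supported $\phi$-positive current $T$ for which there is a probability measure $\mu$ on $K$ with $\partial_\phi\partial T=\mu-[x]$. Explicitly,
$$
T(dd^\phi f)\ =\ \int_K f\,d\mu-f(x)\qquad\text{for all } f\in C^\infty_{\rm cpt}(X). \tag{3.1}
$$

**Theorem 3.2.** *If $X$ is strictly $\phi$-convex, then $x\in\widehat K$ if and only if $(K,x)$ has a Green's current.*

As in [HL₃], one direction is immediate.

**Proposition 3.3.** *On any calibrated manifold, if $(K,x)$ has a Green's current, then $x\in\widehat K$.*

**Proof.** A cutoff equal to $1$ near $\operatorname{supp}T\cup K\cup\{x\}$ shows that (3.1) holds for all smooth $f$. When $Hf\ge0$, the left side is non-negative by Lemma 2.1, so $f(x)\le\int f\,d\mu\le\sup_Kf$. ∎

The other direction needs one lemma.

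**Lemma 3.4 (The Representation Lemma).** *Let $Y$ be a second countable, locally compact Hausdorff space and $E$ a real vector space. Let $L:E\to C(Y)$ and $\ell:E\to\mathbf R$ be linear maps such that*

(a) *$Le\ge0$ implies $\ell(e)\ge0$;*

(b) *$Le_0>0$ at every point of $Y$, for some $e_0\in E$.*

*Then there is a Radon measure $\nu$ on $Y$ such that*

(i) *$\int Le\,d\nu=\ell(e)$ whenever $Le$ has compact support;*

(ii) *$\int Le\,d\nu\le\ell(e)$ whenever $Le\ge0$.*

**Proof.** For $g\in C_{\rm cpt}(Y)$ set
$$
P(g)\ \equiv\ \inf\{\ell(e): Le\ge g\}.
$$
By (b), $|g|\le c\,Le_0$ for some $c>0$. Thus $ce_0$ competes in the infimum. Every competitor $e$ has $L(e+ce_0)\ge0$, so $\ell(e)\ge-c\,\ell(e_0)$ by (a). Hence $P$ is finite. It is subadditive and positively homogeneous because $L$ and $\ell$ are linear.

By the Hahn–Banach Theorem there is a linear functional $\Lambda\le P$ on $C_{\rm cpt}(Y)$. If $g\le0$, then $e=0$ competes, so $\Lambda(g)\le0$. Thus $\Lambda$ is positive, and by the Riesz Representation Theorem it is integration against a Radon measure $\nu$. We have shown that
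$$
\int g\,d\nu\ \le\ \ell(e)\qquad\text{whenever } g\in C_{\rm cpt}(Y)\text{ and } g\le Le .
$$
For (i), apply this to the pairs $(Le,e)$ and $(-Le,-e)$. For (ii), let $g\geq 0$ increase to $Le$ and use monotone convergence. ∎

Fix a smooth convex function $\chi$ on $\mathbf R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. For example, take $\chi(t)=\int_0^te^{-1/s}ds$ for $t>0$. The chain rule $\operatorname{Hess}(\chi\circ u)=\chi'(u)\operatorname{Hess}u+\chi''(u)\,du\otimes du$ gives
$$
H(\chi\circ u)\ \ge\ \chi'(u\circ\pi)\,Hu . \tag{3.2}
$$

**Proof of Theorem 3.2.** Suppose $x\in\widehat K$. Let $\rho$ be a strictly $\phi$-plurisubharmonic exhaustion, with a constant subtracted so that $\rho<0$ on $K$. Take
$$
Y=K\sqcup G,\qquad E=C^\infty(X),\qquad
Lf=\begin{cases}-f&\text{on }K,\\ Hf&\text{on }G,\end{cases}
\qquad \ell(f)=-f(x).
$$
If $Lf\ge0$, then $f$ is $\phi$-plurisubharmonic and $f\le0$ on $K$, so $f(x)\le0$. This is (a), and (b) holds with $e_0=\rho$. Let $\mu$ and $\tau$ be the restrictions to $K$ and $G$ of the measure given by Lemma 3.4. The current $T=T_\tau$ is $\phi$-positive by Lemma 2.3. Three choices of $f$ show that it is a Green's current.

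1) Let $f=-1$. Then $Lf$ is $1$ on $K$ and $0$ on $G$, so (i) gives $\mu(K)=1$.

2) Let $f$ have compact support. Then so does $Lf$, and (i) reads
$$
\int_G Hf\,d\tau-\int_Kf\,d\mu\ =\ -f(x).
$$
By Lemma 2.1 this is (3.1).

3) Let $f=\chi\circ\rho$. Since $\rho(x)\le\sup_K\rho<0$, this function vanishes on $K$ and at $x$. By (3.2), $Hf\ge0$ on $G$ and $Hf>0$ over $\{\rho>0\}$. Now (ii) gives $\int_GHf\,d\tau\le0$, so $\tau$ has no mass over the open set $\{\rho>0\}$. Therefore $\operatorname{supp}T\subset\{\rho\le0\}$, which is compact.

Together with Proposition 3.3, this proves the theorem. ∎

**Note.** In [HL₃] the positivity of a Green's current is expressed by the condition that $T(\alpha)\ge0$ whenever $\alpha\ge0$ on $G$. The current just built visibly satisfies this condition, and Proposition 3.3 uses nothing more. So the theorem is proved under either definition.

Compactness of the sublevel sets of $\rho$ entered only at the end of step 3). We therefore get somewhat more.

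**Theorem 3.5.** *Assume only that $X$ carries a strictly $\phi$-plurisubharmonic function $\rho$. If $x\in\widehat K$, then (3.1) holds for some probability measure $\mu$ on $K$ and some $\phi$-positive current $T$ with $\operatorname{supp}T\subset\widehat K$. In particular, $T$ is a Green's current if $\widehat K$ is compact.*

**Proof.** Construct $\mu$ and $T$ as above. Given $y\notin\widehat K$, choose a $\phi$-plurisubharmonic $v$ with $\sup_Kv<0<v(y)$. For small $\epsilon>0$, the strictly $\phi$-plurisubharmonic function $u=v+\epsilon\rho$ satisfies the same inequalities. Step 3), with $u$ in place of $\rho$, gives $\operatorname{supp}T\subset\{u\le0\}$. Hence $y\notin\operatorname{supp}T$. ∎

## 4. Duality for Boundaries.

We now take $L$ to be the exterior derivative, evaluated on $G$. The first result is [HL₃, Theorem 4.1], where $\phi$ is also assumed to be exact.

**Theorem 4.1.** *Let $X$ be strictly $\phi$-convex. A current $S\in\mathcal E'_{p-1}(X)$ bounds a compactly supported $\phi$-positive current if and only if*
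$$
S(\alpha)\ge0\qquad\text{for every }\alpha\in\mathcal E^{p-1}(X)\text{ with } d\alpha\ge0\text{ on }G. \tag{4.1}
$$

**Proof.** If $S=\partial T$ for such a current $T$, then $S(\alpha)=T(d\alpha)$, and (4.1) follows.

For the converse, apply Lemma 3.4 with
$$
Y=G,\qquad E=\mathcal E^{p-1}(X),\qquad L\alpha=d\alpha|_G,\qquad\ell=S .
$$
Condition (a) is (4.1). Let $\rho$ be a strictly $\phi$-plurisubharmonic exhaustion which is negative on $\operatorname{supp}S$. By Lemma 2.1, (b) holds with $e_0=d^\phi\rho$. Let $\tau$ be the resulting measure and put $T=T_\tau$.

Applied to $\alpha\in\mathcal D^{p-1}(X)$, (i) says that $\partial T=S$. The form $d^\phi(\chi\circ\rho)$ vanishes near $\operatorname{supp}S$, so (ii) gives $\int_G H(\chi\circ\rho)\,d\tau\le0$. As in step 3), it follows that $\operatorname{supp}T\subset\{\rho\le0\}$. ∎

The second result is [HL₃, Theorem 4.4]. For compact $X$ it is [HL₃, Theorem 4.3].

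**Theorem 4.2.** *Let $(X,\phi)$ be any calibrated manifold and let $\lambda>0$. A current $S\in\mathcal D'_{p-1}(X)$ bounds a $\phi$-positive current of mass at most $\lambda$ if and only if*
$$
S(\alpha)\ge-\lambda\qquad\text{for every }\alpha\in\mathcal D^{p-1}(X)\text{ with } d\alpha+\phi\ge0\text{ on }G. \tag{4.2}
$$

**Proof.** If $S=\partial T$ for such a current $T$, and $d\alpha\ge-1$ on $G$, then $S(\alpha)=\int d\alpha(\vec T)\,d\|T\|\ge-\lambda$.

For the converse, add an isolated point $*$ to $G$ and take
$$
Y=G\sqcup\{*\},\qquad E=\mathcal D^{p-1}(X)\oplus\mathbf R,\qquad
L(\alpha,s)=\begin{cases}d\alpha+s&\text{on }G,\\ s&\text{at }*,\end{cases}
\qquad\ell(\alpha,s)=S(\alpha)+\lambda s .
$$
Suppose $L(\alpha,s)\ge0$. Then $s\ge0$, and (4.2) applies to $\alpha/t$ for each $t>s$, giving $S(\alpha)+\lambda t\ge0$. Letting $t$ decrease to $s$ proves (a). Condition (b) holds because $L(0,1)\equiv1$.

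Let $\tau$ be the restriction to $G$ of the resulting measure $\nu$, and put $T=T_\tau$. Applying (i) to $(\alpha,0)$ gives $\partial T=S$. Applying (ii) to $(0,1)$ and using Lemma 2.3 gives
$$
\|T\|(X)\ =\ \tau(G)\ \le\ \nu(Y)\ \le\ \lambda. \qquad ∎
$$

## References

[C] G. Choquet, *Le problème des moments*, Séminaire Choquet, Initiation à l'analyse **1** (1962).

[DF] B. Drinovec Drnovšek and F. Forstnerič, *Minimal hulls of compact sets in $\mathbf R^3$*, Trans. Amer. Math. Soc. **368** (2016), 7477–7506. arXiv:1409.6906.

[DS] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. **79** (1995), 487–513.

[E] D. A. Edwards, *Choquet boundary theory for certain spaces of lower semicontinuous functions*, pp. 300–309 in Function Algebras, Scott-Foresman, Chicago, 1966.

[F] H. Federer, Geometric Measure Theory, Springer-Verlag, New York, 1969.

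[FV] W. H. Fleming and D. Vermes, *Convex duality approach to the optimal control of diffusions*, SIAM J. Control Optim. **27** (1989), 1136–1155.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Calibrated geometries*, Acta Math. **148** (1982), 47–157.

[HL₂] F. R. Harvey and H. B. Lawson, Jr., *An introduction to potential theory in calibrated geometry*, Amer. J. Math. **131** (2009), 893–944. arXiv:0710.3920.

[HL₃] F. R. Harvey and H. B. Lawson, Jr., *Duality of positive currents and plurisubharmonic functions in calibrated geometry*, Amer. J. Math. **131** (2009), 1211–1239. arXiv:0710.3921.

[NW] M. Nilsson and F. Wikström, *Variations on a theorem by Edwards*, arXiv:2309.12762.

[R] M. Riesz, *Sur le problème des moments. Troisième note*, Ark. Mat. Astr. Fys. **17** (1923), no. 16.

[Si] N. Sibony, *Pfaff systems, currents and hulls*, Math. Z. **285** (2017), 1107–1123. arXiv:1509.01790.

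[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. **36** (1976), 225–255.

[Wi] F. Wikström, *Jensen deficits for inhomogeneous Monge–Ampère Dirichlet problems*, arXiv:2606.09492.

[Wo] E. F. Wold, *A note on polynomial convexity: Poletsky disks, Jensen measures and positive currents*, J. Geom. Anal. **21** (2011), 252–255.

[Y] L. C. Young, *Surfaces paramétriques généralisées*, Bull. Soc. Math. France **79** (1951), 59–84.
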